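\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hG}{\widehat G}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The odd girth of graphs that are not 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every graph on $n$ vertices with chromatic number at least $4$ has an odd cycle of length at most $(\sqrt{8/3}+o(1))\sqrt n$. The constant $\sqrt{8/3}\approx1.633$ improves on the constant $2$ obtained by Jiang in 2001, and it cannot be lowered below $\sqrt2$. We also show that such a graph has at most $\tfrac12(1+\sqrt{8n-7})$ pairwise disjoint edge sets that each meet all odd cycles. This is sharp, and it extends the bound of Esperet and Stehl\'ik for projective quadrangulations to all graphs that map to a projective cube of the same odd girth.
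\end{abstract}
\maketitle

\section{Introduction}

The \emph{odd girth} of a graph is the length of its shortest odd cycle. How large can it be in an $n$-vertex graph that is not $3$-colorable? Answering a question of Erd\H os, Kierstead, Szemer\'edi and Trotter~\cite{KST} proved that it is $O(\sqrt n)$. Nilli~\cite{Nil} obtained the bound $\sqrt{8n}$, and Jiang~\cite{Jia} the bound $2\sqrt n+3$. To our knowledge, Jiang's constant has not been improved since. The later estimates of Berlov and Bogdanov~\cite{BB} and of Kamal and Karasev~\cite{KK} are weaker for chromatic number four and large odd girth.

In the other direction, Ngoc and Tuza~\cite{NT} and Youngs~\cite{You} showed that generalized Mycielski graphs provide, for every odd $\ell\ge3$, a $4$-chromatic graph of odd girth $\ell$ on $n=\binom\ell2+1$ vertices. For these graphs
\[
\ell=\tfrac12\bigl(1+\sqrt{8n-7}\bigr)\sim\sqrt{2n}.
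\]
Ngoc and Tuza asked for the best constant in front of $\sqrt n$, and it is still unknown whether their graphs are optimal (see~\cite{NPW}). Esperet and Stehl\'ik~\cite{ES} proved that they are optimal among graphs in which every two odd cycles share a vertex.

Our main theorem makes no assumption on how the odd cycles intersect. It closes more than half of the gap between $\sqrt2$ and $2$.

\begin{theorem}\label{thm:main}
Every graph on $n$ vertices with chromatic number at least $4$ contains an odd cycle of length at most $\bigl(\sqrt{8/3}+o(1)\bigr)\sqrt n$.
\end{theorem}

Equivalently, such a graph of odd girth $\ell$ has at least $(\tfrac38-o(1))\ell^2$ vertices. Jiang's theorem gives the coefficient $\tfrac14$, and the generalized Mycielski graphs have coefficient $\tfrac12$.

The proof chooses a cheapest way of cutting all odd cycles, and compares it with cuts along level sets. Such comparisons with a minimal separator are familiar in systolic geometry~\cite{Pap}, and were applied to colorings in~\cite{KK}. We use two distance functions at once, which map the bipartite double cover to the square grid. The use of distance functions as coordinates goes back to Besicovitch, and is central in the work of Gromov~\cite{Gro} and Ivanov~\cite{Iva} on fillings. The main new ingredient is that the cuts along all rows and all columns can be chosen to cost, together, about $2$ per vertex. This is their cost in a planar quadrangulation, but here the graph is arbitrary.

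\smallskip

Our second theorem gives the exact bound under a packing hypothesis. An \emph{odd cycle edge transversal} is a set of edges meeting every odd cycle. The number of pairwise disjoint such sets is at most the odd girth.

\begin{theorem}\label{thm:pack}
Let $G$ be a graph on $n$ vertices with chromatic number at least $4$. If $G$ has $k$ pairwise disjoint odd cycle edge transversals, then $k\le\tfrac12(1+\sqrt{8n-7})$.
\end{theorem}

A theorem of Lins~\cite{Lin} implies that a non-bipartite quadrangulation of the projective plane of odd girth $\ell$ has $\ell$ disjoint transversals. So Theorem~\ref{thm:pack} contains the central case of the theorem of Esperet and Stehl\'ik, and it is sharp for the generalized Mycielski graphs. It also applies to every graph with a homomorphism to the \emph{projective cube} of odd girth $\ell$, which is the $(\ell-1)$-cube with antipodal vertices joined. Indeed, the edges in each of its $\ell$ directions form a transversal. In particular, the generalized Mycielski graph that Payan~\cite{Pay} found in this cube is a smallest $4$-chromatic subgraph of it.

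\smallskip

We do not determine the best constant for general graphs. Section~\ref{sec:prelim} collects three elementary lemmas, and Section~\ref{sec:grid} studies graphs mapped to the grid. Theorems~\ref{thm:main} and~\ref{thm:pack} are proved in Sections~\ref{sec:main} and~\ref{sec:pack}. In Section~\ref{sec:concl} we relate the remaining gap to the filling area conjecture.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, and $|H|$ is the number of vertices of $H$. Two vertices are \emph{joined in} an edge set $W$ if they are equal or are the ends of a path with all edges in $W$. A \emph{sign function} on a graph is a map $\psi$ from its vertices to $\{-1,1\}$. We write $\partial\psi$ for the set of vertices having a neighbor of the opposite sign, and $S(\psi)$ for the set of vertices having a neighbor of the same sign.

Let $G$ be connected, with $n$ vertices and odd girth $\ell<\infty$. Its \emph{double cover} $\hG$ has vertex set $V(G)\times\{-1,1\}$, with $(u,s)$ adjacent to $(v,-s)$ whenever $uv\in E(G)$. It is connected and bipartite, and the automorphism $\tau(v,s)=(v,-s)$ exchanges its two sides. A walk from $x$ to $\tau x$ projects to an odd closed walk of $G$, so $d(x,\tau x)\ge\ell$. A function $f$ on $V(\hG)$ is \emph{odd} if $f(\tau x)=-f(x)$ for all $x$.

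Sign functions $\varphi$ on $G$ correspond to odd sign functions $\psi(v,s)=s\varphi(v)$ on $\hG$. Under this correspondence, $\partial\psi$ is the preimage of $S(\varphi)$.

\begin{lemma}\label{lem:color}
Suppose $\chi(G)\ge4$. For every sign function $\varphi$ on $G$, the graph $G[S(\varphi)]$ is not bipartite. Hence, for every odd sign function $\psi$ on $\hG$, the graph $\hG[\partial\psi]$ contains a path from some vertex $x$ to $\tau x$.
\end{lemma}

\begin{proof}
Otherwise, give a third color to one side of a bipartition of $G[S(\varphi)]$. This side is independent and meets every monochromatic edge, so we obtain a proper $3$-coloring. For the second statement, lift an odd cycle of $G[S(\varphi)]$.
\end{proof}

The next lemma is the usual ball-growing argument, as in~\cite{KST}.

\begin{lemma}\label{lem:start}
If $\ell$ is sufficiently large and $n\le\ell^2$, then there is an odd sign function $\psi$ on $\hG$ with $|\partial\psi|\le2\ell^{3/2}$.
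\end{lemma}

\begin{proof}
Let $\gamma=\ell^{-1/2}$. Pick a vertex, and let $B_i$ be the ball of radius $i$ around it. Since $(1+\gamma)^{\lfloor(\ell-1)/4\rfloor}>\ell^2$, some $i$ with $1\le i\le(\ell-3)/2$ satisfies $|B_{i+1}|\le(1+\gamma)|B_{i-1}|$. Color $B_i$ by the parity of the distance to its center. This coloring is proper because $2i+1<\ell$. Delete $B_i$ and repeat in the remaining graph.

In the resulting coloring $\varphi$, each monochromatic edge has both ends in one of the sets $B_{i+1}\setminus B_{i-1}$. The sets $B_{i-1}$ from different steps are disjoint, so $|S(\varphi)|\le\gamma n\le\ell^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:tent}
For every $y\in V(G)$ there is an odd function $f$ on $V(\hG)$ that changes by exactly $1$ along every edge and satisfies $|f(v,s)|\ge\ell/2-d_G(y,v)$ for all $(v,s)$.
\end{lemma}

\begin{proof}
Let $z$ be a lift of $y$. Put $f(x)=\ell/2-d(z,x)$ if $d(z,x)<\ell/2$, and $f(x)=d(\tau z,x)-\ell/2$ if $d(\tau z,x)<\ell/2$. These two cases exclude each other. For every other $x$, choose $f(x)\in\{-\frac12,\frac12\}$ so that $f(x)\equiv\ell/2-d(z,x)\pmod2$.

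Both $\ell$ and $d(z,x)+d(\tau z,x)$ are odd, so this congruence holds at all vertices. It follows that $f$ is an odd function and changes by an odd integer along each edge. The change is at most $1$, because adjacent vertices that fall under different cases both have values in $\{-\frac12,\frac12\}$. The inequality is immediate from the definition.
\end{proof}

\section{Graphs mapped to the grid}\label{sec:grid}

Let $H$ be a connected graph. A \emph{grid map} on $H$ is a pair $(h_1,h_2)$ of real functions on $V(H)$ such that, along each edge, one of them is constant and the other changes by exactly $1$. Its existence implies that $H$ is bipartite. The non-empty level sets of $h_1$ are the \emph{rows}, those of $h_2$ are the \emph{columns}, and both are called \emph{lines}. For a line $\lambda=\{h_i=t\}$, let $h_\lambda=h_i-t$. The \emph{band} $N_\lambda$ is the subgraph induced by $\{|h_\lambda|\le2\}$. Each vertex lies in at most ten bands.

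Suppose that every band $N_\lambda$ is equipped with the following data:
\begin{itemize}
\item an integer \emph{level} for each vertex, changing by exactly $1$ along each edge;
\item a partition of its vertices into \emph{cells};
\item a vertex set $B_\lambda$ meeting every edge between different cells.
\end{itemize}
The data of different bands need not be related.

A \emph{floor} of $\lambda$ is a pair $(K,a)$, where $K$ is a cell of $N_\lambda$ and $a$ is an integer. It is \emph{occupied} if some vertex of $K\cap\lambda$ has level $a$. A \emph{hop} over $(K,a)$ is a path $xuy$ in $K$ with $x,y\in\lambda$ and $u\notin\lambda$, whose vertices have levels $a-1,a,a+1$. The hop is \emph{upper} if $h_\lambda(u)=1$ and \emph{lower} if $h_\lambda(u)=-1$. A floor is \emph{blocked} if it is occupied, or if there are both an upper and a lower hop over it.

\begin{lemma}\label{lem:count}
The total number of blocked floors is at most $2|H|+4\sum_\lambda|B_\lambda|$.
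\end{lemma}

\begin{proof}
Call a floor a \emph{gap} if it is blocked but not occupied. Choose one upper and one lower hop over each gap. A hop over a floor of a row is contained in a column, and vice versa. Discard a gap if one of its two chosen hops meets $B_\mu$, where $\mu$ is the line containing that hop. A vertex lies on the chosen hops of at most four gaps of rows, two as an end and two as a middle vertex. The same holds for columns. Hence at most $4\sum|B_\mu|$ gaps are discarded. Every remaining hop lies in a single cell of the line that contains it.

Let $o_1$ and $p_1$ be the numbers of occupied floors and of remaining gaps of rows. Define $o_2$ and $p_2$ similarly for columns. We must show that
\begin{equation}\label{eq:goal}
o_1+o_2+p_1+p_2\le2|H|.
\end{equation}

Replace each remaining hop $xuy$ by the pair $xy$. Let $U_1$ and $D_1$ be the sets of pairs obtained from the upper and lower hops over gaps of rows. Let $U_2$ and $D_2$ be the corresponding sets for columns, and put $Y_i=U_i\cup D_i$. For a set $E$ of pairs, let $\kappa(E)$ be the number of components of the graph $(V(H),E)$, and define
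\[
\theta(E,F)=\kappa(E)+\kappa(F)-\kappa(E\cup F).
\]
Subadditivity of the rank $|H|-\kappa$ gives $\theta(E,F)\le|H|$. Moreover, $\theta$ does not increase when two vertices are identified. Indeed, if they lie in different components of $E\cup F$, then all three terms drop by one. Otherwise the last term is unchanged and the other two do not increase.

\smallskip
We first claim that
\begin{equation}\label{eq:bridge}
\kappa(Y_2\cup U_1)=\kappa(Y_2\cup D_1)=\kappa(Y_2)-p_1.
\end{equation}
Let $(K,a)$ be a remaining gap of a row $\lambda$, and let $X$ be the set of vertices of $K\cap\lambda$ with level less than $a$. A pair of $Y_2$ with an end in $X$ comes from a path within $K\cap\lambda$. This path cannot leave $X$, as $(K,a)$ is not occupied. The only pair of $U_1$ that leaves $X$ is the one chosen for $(K,a)$. Thus each of the $p_1$ pairs of $U_1$ is a bridge of $Y_2\cup U_1$ and does not belong to $Y_2$. The same holds for $D_1$, which proves~\eqref{eq:bridge}.

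\smallskip
Next we claim that
\begin{equation}\label{eq:proj}
\theta(Y_1\cup U_2,\,Y_1\cup D_2)\ge o_1-p_1.
\end{equation}
Associate with each vertex $v$ the \emph{point} $(K,a,j)$, where $K$ and $a$ are the cell and level of $v$ in the band of its own row, and $j=h_2(v)$. Identify all vertices that have the same point. Let $n(K,a)$ be the number of points with first two coordinates $K,a$, so that $n(K,a)>0$ exactly when $(K,a)$ is occupied.

Each pair of $Y_1\cup Y_2$ becomes either a loop or a pair of the form
\[
\{(K,a-1,j),(K,a+1,j)\},
\]
which we call a \emph{slot centered on} $(K,a)$. The slots form a forest. Consequently, after the identification, the left side of~\eqref{eq:proj} equals the number of points minus the number of slots arising from both $Y_1\cup U_2$ and $Y_1\cup D_2$. Such a slot either arises from $Y_1$, or arises from both $U_2$ and $D_2$. In the second case we call it \emph{double}.

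Consider a double slot centered on $(K,a)$ with third coordinate $j$. The middle vertices of its two hops give the points $(K,a,j-1)$ and $(K,a,j+1)$. So $(K,a)$ is occupied, and at most $n(K,a)-1$ double slots are centered on it. We charge these slots to $(K,a)$.

Each remaining gap $(K,a)$ of a row gives one or two slots arising from $Y_1$. If it gives two, then $n(K,a+1)\ge2$, and we charge one of them to $(K,a+1)$. No double slot is centered on $(K,a+1)$, because $n(K,a)=0$.

Altogether, each occupied floor is charged less than its number of points, and only $p_1$ slots are left uncharged. This proves~\eqref{eq:proj}.

\smallskip
Combining~\eqref{eq:proj} with the version of~\eqref{eq:bridge} in which rows and columns are exchanged, we get
\[
o_1-p_1\le2\kappa(Y_1)-2p_2-\kappa(Y_1\cup Y_2).
\]
Adding the symmetric inequality gives $o_1+o_2+p_1+p_2\le2\theta(Y_1,Y_2)\le2|H|$, which is~\eqref{eq:goal}.
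\end{proof}

We now construct a cut along each line, together with a small set of edges that records the connectivity of its boundary on a large scale.

\begin{lemma}\label{lem:cuts}
For every $\eps>0$ there is an integer $r$ with the following property. Let $H$ be a connected graph with a grid map. Then there is a positive integer $w\le r/2$, and for each line $\lambda$ there are
\begin{itemize}
\item a sign function $\psi_\lambda$ on $H$, equal to the sign of $h_\lambda$ outside $\lambda$,
\item a map $\pi_\lambda\colon V(N_\lambda)\to V(N_\lambda)$ with $d(v,\pi_\lambda(v))\le r$ for all $v$,
\item a set of edges $W_\lambda$,
\item a partition of $V(N_\lambda)$ into connected cells, $s_\lambda$ of which are called \emph{solid}, and a path $P_K$ of length at most $w$ for each cell $K$,
\end{itemize}
such that the following statements hold.
\begin{enumerate}[\normalfont(i)]
\item Let $uv$ be an edge of $N_\lambda$ such that $\pi_\lambda(u)$ and $\pi_\lambda(v)$ are not joined in $W_\lambda$. Then $u$ and $v$ lie in the same cell $K$, and $\pi_\lambda(u)$ and $\pi_\lambda(v)$ are joined in $W_\lambda\cup P_K$. If moreover $u,v\in\partial\psi_\lambda$, then $K$ is solid.
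\item $\sum_\lambda|W_\lambda|\le\eps|H|$ and $w\sum_\lambda s_\lambda\le(2+\eps)|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a large integer depending only on $\eps$, and let $r=(2M)^M$. Let $N$ be the disjoint union of all the bands, so that $|N|\le10|H|$. Fix a rooted breadth-first search tree in each component of $N$, and let the level of a vertex be its distance from the root. As $N$ is bipartite, the level changes by exactly $1$ along each edge.

Write $N[b,b')$ for the subgraph induced by the vertices with level in $[b,b')$. If $v$ has level at least $b$, let $A_b(v)$ be its ancestor at level $b$. For $b<0$, let $A_b(v)$ be the root.

\smallskip
\emph{Choosing the scale.} For $b\ge0$ and $m\ge1$, let $k_b(m)$ be the number of components of $N[b,b+m)$. Every such component meets level $b$, so $k_b(m)$ is non-increasing in $m$. Also, $k_b(1)$ is the number of vertices at level $b$. Hence $k(m)=\sum_{b\ge0}k_b(m)$ is non-increasing, and $k(1)=|N|$. By the pigeonhole principle, some $m=(2M)^i$ with $0\le i<M$ satisfies $k(m)-k(2Mm)\le|N|/M$. Put $w=Mm$, so that $M\le w\le r/2$.

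For each $b\ge0$ we construct an edge set $T_b$ such that
\begin{equation}\label{eq:join}
\text{$A_b(u),A_b(v)$ are joined in $T_b$ if $u,v$ are in one component of $N[b,b+2w)$.}
\end{equation}
An edge $uv$ of $N[b,b+m)$ gives a walk of length less than $2m$ from $A_b(u)$ to $A_b(v)$. At most $k_b(1)$ such walks suffice to join the vertices of level $b$ within each component of $N[b,b+m)$. In the same way, at most $k_b(m)-k_b(2w)$ further walks, each of length less than $4w$, give~\eqref{eq:join}. Therefore
\[
\sum_{b\ge0}\bigl(|T_b|+k_b(1)\bigr)\le(2m+1)|N|+4w|N|/M\le7m|N|.
\]
So there is a residue class $I$ modulo $w$ whose contribution to this sum is at most $7|N|/M$. For $b<0$, statement~\eqref{eq:join} holds with $T_b=\emptyset$.

Let $W_\lambda$ consist of the edges of $N_\lambda$ in $\bigcup_{b\in I}T_b$. Let $B_\lambda$ consist of the vertices of $N_\lambda$ with level in $I$. Then
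\begin{equation}\label{eq:small}
\sum_\lambda\bigl(|W_\lambda|+|B_\lambda|\bigr)\le70|H|/M.
\end{equation}

\smallskip
\emph{The cells.} The cells are the components of the graphs $N[b,b+w)$ for $b\in I$, including negative $b$. For a cell $K$ of $N[b,b+w)$, pick $v_K\in K$, and let $P_K$ be the tree path from $A_b(v_K)$ to $A_{b-w}(v_K)$. Call $K$ solid if all the floors $(K,a)$ with $b+2\le a\le b+w-3$ are blocked. By Lemma~\ref{lem:count} and~\eqref{eq:small},
\[
(w-4)\sum_\lambda s_\lambda\le(2+280/M)|H|.
\]
Since $w\ge M$, this and~\eqref{eq:small} give (ii) when $M$ is large.

\smallskip
\emph{The sign functions.} Let $K$ be a cell of $N_\lambda$ in $N[b,b+w)$. We define $\psi_\lambda$ on $K\cap\lambda$, and we divide $K$ into \emph{high} and \emph{low} vertices. If $K$ is solid, choose the signs arbitrarily, and call a vertex high if its level is $b+w-1$.

If $K$ is not solid, fix a floor $(K,a)$ with $b+2\le a\le b+w-3$ that is not blocked. Suppose that there is no upper hop over it. The case with no lower hop is symmetric, with all signs reversed. On $K\cap\lambda$, put $\psi_\lambda=1$ at the levels congruent to $a$ modulo $2$, and $\psi_\lambda=-1$ at the other levels.

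All vertices of $\partial\psi_\lambda$ satisfy $|h_\lambda|\le1$. A vertex of $K$ at level $a$ with $h_\lambda=-1$ has only neighbors of sign $-1$, so it is not in $\partial\psi_\lambda$. A vertex of $K$ at level $a\pm1$ with $h_\lambda=1$ has only neighbors of sign $1$, so it is not in $\partial\psi_\lambda$ either. Since $(K,a)$ is not occupied, a vertex $u\in K\cap\partial\psi_\lambda$ at level $a$ must have $h_\lambda(u)=1$, and its neighbors in $\partial\psi_\lambda$ must lie in $\lambda$. As there is no upper hop, these neighbors are all at level $a-1$ or all at level $a+1$.

Call a vertex of $K$ high if its level exceeds $a$, or if its level is $a$ and it has a neighbor in $\partial\psi_\lambda$ at level $a+1$. By the previous paragraph, no edge of $K$ with both ends in $\partial\psi_\lambda$ connects a high vertex to a low one.

In both cases, the vertices at level $b$ are low and those at level $b+w-1$ are high.

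\smallskip
\emph{The maps.} For $v\in K$, let $\pi_\lambda(v)=A_b(v)$ if $v$ is high, and $\pi_\lambda(v)=A_{b-w}(v)$ if $v$ is low. This moves $v$ by less than $2w\le r$.

Consider an edge $uv$ of $N_\lambda$. If its ends are in different cells, then they have levels $b+w-1$ and $b+w$ for some $b\in I$, and $\pi_\lambda$ agrees with $A_b$ on both. By~\eqref{eq:join}, their images are joined in $W_\lambda$. The same conclusion follows from~\eqref{eq:join} if $u$ and $v$ are in one cell and are both high or both low.

Finally, let $u$ be high and $v$ low in a cell $K$. By~\eqref{eq:join}, the set $W_\lambda$ joins $A_b(u)$ to $A_b(v_K)$, and $A_{b-w}(v)$ to $A_{b-w}(v_K)$. So $\pi_\lambda(u)$ and $\pi_\lambda(v)$ are joined in $W_\lambda\cup P_K$. If $u,v\in\partial\psi_\lambda$, then $K$ is solid, as shown above. This proves (i).
\end{proof}

\section{Short odd cycles}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
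Fix $0<\eps<1$, and let $r$ be given by Lemma~\ref{lem:cuts}. Let $G$ have $n$ vertices, chromatic number at least $4$, and sufficiently large odd girth $\ell$. We prove that
\begin{equation}\label{eq:final}
\tfrac32\ell^2\le(4+46\eps)\,n+O_\eps(\ell^{3/2}),
\end{equation}
which implies the theorem. We may assume that $G$ is connected and that $n\le\ell^2$.

A \emph{configuration} is a triple $(\psi,\pi,W)$ in which
\begin{itemize}
\item $\psi$ is an odd sign function on $\hG$;
\item $\pi\colon\partial\psi\to V(\hG)$ commutes with $\tau$, and $d(x,\pi(x))\le r$ for all $x$;
\item $W$ is a $\tau$-invariant set of edges of $\hG$, such that $\pi(u)$ and $\pi(v)$ are joined in $W$ for every edge $uv$ of $\hG[\partial\psi]$.
\end{itemize}
Its \emph{cost} is $|W|+\eps|\partial\psi|$. To obtain one configuration, take $\psi$ from Lemma~\ref{lem:start}, let $\pi$ be the identity, and let $W$ be the union of a spanning forest of $\hG[\partial\psi]$ and its image under $\tau$. This has cost at most $6\ell^{3/2}$. From now on, $(\psi,\pi,W)$ is a configuration of minimum cost. In particular,
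\begin{equation}\label{eq:cost}
|W|+|\partial\psi|=O_\eps(\ell^{3/2}).
\end{equation}

By Lemma~\ref{lem:color}, some vertex $\pi(x)$ is joined to $\tau\pi(x)$ in $W$. Hence $W$ contains the preimage of an odd cycle $C$ of $G$. Choose vertices $y_1,y_2$ at distance $(|C|-1)/2$ along $C$, and let $f_1,f_2$ be the functions given by Lemma~\ref{lem:tent} for $y_1,y_2$. Then
\[
h_1=\tfrac12(f_1+f_2),\qquad h_2=\tfrac12(f_1-f_2)
\]
are odd functions, and they form a grid map on $\hG$. Put
\[
F=|h_1|+|h_2|=\max(|f_1|,|f_2|),
\]
and for an edge $e$ let $F(e)$ be the minimum of $F$ on its ends.

The cycle $C$ contains four edge-disjoint paths of length $\lfloor(\ell-1)/4\rfloor$, two starting at $y_1$ and two starting at $y_2$. Both lifts of the $j$-th edge of such a path satisfy $F(e)\ge\ell/2-j$. Therefore
\begin{equation}\label{eq:weight}
\sum_{e\in W}F(e)\ge8\sum_{j=1}^{\lfloor(\ell-1)/4\rfloor}\Bigl(\frac\ell2-j\Bigr)=\tfrac34\ell^2-O(\ell).
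\end{equation}

Apply Lemma~\ref{lem:cuts} to $\hG$ and $(h_1,h_2)$. Consider a line $\lambda=\{h=t\}$, where $h\in\{h_1,h_2\}$ and $t\ge3$. Define three numbers:
\begin{itemize}
\item $e_\lambda$ counts the edges of $W$ with both ends in $\{h>t+r\}$;
\item $m_\lambda$ counts the edges of $W$ with exactly one end in $\{|h|\le t+r\}$;
\item $b_\lambda$ counts the vertices of $\partial\psi$ in $N_\lambda$.
\end{itemize}
We claim that
\begin{equation}\label{eq:exchange}
2e_\lambda\le ws_\lambda+2|W_\lambda|+2\eps|N_\lambda|+6r(m_\lambda+b_\lambda).
\end{equation}

To prove this, we construct a configuration $(\psi^\eta,\pi^\eta,W^\eta)$ for each $\eta\in\{-1,1\}$. Let $\psi^\eta$ be the odd sign function equal to $\max(\eta\psi,\psi_\lambda)$ on $\{h>-t\}$. It equals $\eta\psi$ on $\{|h|<t\}$, and it equals $1$ on $\{h>t\}$. Thus $\partial\psi^\eta$ coincides with $\partial\psi$ on $\{|h|\le t-2\}$, and its other vertices lie in $N_\lambda\cup\tau N_\lambda$. If a vertex $v$ of $N_\lambda$ is not in $\partial\psi$, then $\psi$ is constant on the closed neighborhood of $v$. For such a vertex,
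\begin{equation}\label{eq:side}
v\in\partial\psi^\eta\quad\Longrightarrow\quad\eta\psi(v)=-1\ \text{ and }\ v\in\partial\psi_\lambda.
\end{equation}

On $\partial\psi^\eta$, let $\pi^\eta$ agree with $\pi$ on $\{|h|\le t-3\}$, with $\pi_\lambda$ on $N_\lambda$, and with $\tau\pi_\lambda\tau$ on $\tau N_\lambda$. Let $W^\eta$ consist of the following edges and their images under $\tau$.
\begin{enumerate}[(a)]
\item The set $W'$ of edges of $W$ with both ends in $\{|h|\le t+r\}$.
\item At most $m_\lambda$ paths of length at most $2r+1$. They are chosen so that, together with $W'$, they join $\pi(u)$ to $\pi(v)$ for every edge $uv$ of $\hG[\partial\psi]$ within $\{|h|\le t-2\}$.
\item For each $v\in\partial\psi\cap V(N_\lambda)$, a path of length at most $2r$ from $\pi(v)$ to $\pi_\lambda(v)$.
\item The set $W_\lambda$, and the paths $P_K$ for the cells $K$ of $N_\lambda$ that meet $\partial\psi$.
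\item The paths $P_K$ for the solid cells $K$ of $N_\lambda$ on which $\eta\psi$ is identically $-1$.
\end{enumerate}
The paths in (b) exist for the following reason. The vertices $\pi(u)$ and $\pi(v)$ lie in $\{|h|\le t+r\}$, are at distance at most $2r+1$, and are joined in $W$. Suppose they are not joined in $W'$. Then each of them lies in a component of $W'$, possibly a single vertex, that is incident with one of the edges counted by $m_\lambda$. There are at most $m_\lambda$ such components. Adding a path only when $\pi(u)$ and $\pi(v)$ are not yet joined, we therefore add at most $m_\lambda$ paths.

We check that $(\psi^\eta,\pi^\eta,W^\eta)$ is a configuration. Let $uv$ be an edge of $\hG[\partial\psi^\eta]$. If it lies within $\{|h|\le t-2\}$, then (a), (b) and (c), with their images under $\tau$, join $\pi^\eta(u)$ to $\pi^\eta(v)$. Otherwise, up to applying $\tau$, it is an edge of $N_\lambda$. By Lemma~\ref{lem:cuts}(i) and (d), we need only consider the case where $\pi_\lambda(u),\pi_\lambda(v)$ are not joined in $W_\lambda$ and $u,v$ lie in a cell $K$ disjoint from $\partial\psi$. As $K$ is connected, $\psi$ is constant on $K$. By~\eqref{eq:side}, we have $\eta\psi=-1$ on $K$ and $u,v\in\partial\psi_\lambda$. So $K$ is solid, and the required path $P_K$ is included in (e).

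Let $s^\eta$ be the number of cells in (e), so that $s^1+s^{-1}\le s_\lambda$. We have $|\partial\psi^\eta|\le|\partial\psi|+2|N_\lambda|$ and
\[
|W^\eta|\le|W|-2e_\lambda+2(2r+1)m_\lambda+2(2r+w)b_\lambda+2|W_\lambda|+2ws^\eta.
\]
Neither new configuration is cheaper than $(\psi,\pi,W)$. Averaging the two resulting inequalities gives~\eqref{eq:exchange}.

\smallskip
For a line $\lambda=\{h=t\}$ with $t\le-3$, we replace $h$, $t$ and $\psi_\lambda$ by their negatives in the definitions and argument above, and again obtain~\eqref{eq:exchange}. Now sum~\eqref{eq:exchange} over all lines with $|t|\ge3$. We have
\[
\sum|N_\lambda|\le20n,\qquad\sum m_\lambda\le2|W|,\qquad\sum b_\lambda\le10|\partial\psi|.
\]
Lemma~\ref{lem:cuts}(ii), with $|\hG|=2n$, and~\eqref{eq:cost} then yield
\[
2\sum e_\lambda\le(4+46\eps)\,n+O_\eps(\ell^{3/2}).
\]
On the other hand, an edge $e\in W$ with an end $x$ is counted by $e_\lambda$ for at least $|h_1(x)|-r-5$ rows and at least $|h_2(x)|-r-5$ columns. By~\eqref{eq:weight} and~\eqref{eq:cost},
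\[
\sum e_\lambda\ge\sum_{e\in W}\bigl(F(e)-2r-10\bigr)\ge\tfrac34\ell^2-O_\eps(\ell^{3/2}).
\]
The last two displays give~\eqref{eq:final}.
\end{proof}

\section{Disjoint odd cycle edge transversals}\label{sec:pack}

The following proof maps the vertices to a cube and finds a square in every pair of directions. Its final step is a special case of the reverse Sauer inequality (see~\cite{BR}), which we prove directly.

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
We show that $n\ge\binom k2+1$. We may assume that $G$ is connected and that $k\ge3$. Let $E_1,\dots,E_k$ be the transversals, and let $\varphi_i\colon V(G)\to\{-1,1\}$ be a proper coloring of $G-E_i$. After shrinking $E_i$, we may assume that it is exactly the set of monochromatic edges of $\varphi_i$. Define
\[
z=(\varphi_1\varphi_k,\dots,\varphi_{k-1}\varphi_k)\colon V(G)\to\{-1,1\}^{k-1}.
\]
Since the transversals are disjoint, an edge of $E_i$ with $i<k$ changes the $i$-th coordinate of $z$ and no other.

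Let $i<j<k$. By Lemma~\ref{lem:color}, $\varphi_j$ is not a proper coloring of $G[S(\varphi_i)]$. So there is a walk with three edges, lying in $E_i$, $E_j$ and $E_i$ in this order. Its vertices are mapped by $z$ onto the four corners of a square $Q_{ij}$ in directions $i$ and $j$.

Suppose that a real polynomial
\[
p=\alpha+\sum_i\beta_iz_i+\sum_{i<j}\gamma_{ij}z_iz_j
\]
vanishes on the image of $z$. The sum of $z_iz_jp$ over $Q_{ij}$ is $4\gamma_{ij}$, so every $\gamma_{ij}$ is zero. An edge of $E_i$ now shows that $\beta_i=0$, and finally $\alpha=0$. Thus these polynomials give a space of functions on $V(G)$ of dimension $1+(k-1)+\binom{k-1}2=\binom k2+1$, and this dimension is at most $n$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The best asymptotic constant in the problem of Ngoc and Tuza lies between $\sqrt2$ and $\sqrt{8/3}$. We have neither proved nor disproved that every graph with chromatic number at least $4$ and odd girth $\ell$ has at least $\binom\ell2+1$ vertices. By Theorem~\ref{thm:pack}, a counterexample could not map to the projective cube of odd girth $\ell$.

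A proof would have a geometric consequence. Cossarini~\cite{Cos} formulated the following discrete filling area conjecture: a compact surface made of squares, whose boundary is an isometric cycle of length $2\ell$ in its $1$-skeleton, has at least $\binom\ell2$ squares. He showed that it is equivalent to a Finsler version of Gromov's filling area conjecture~\cite{Gro}. Even the Riemannian version is open; see~\cite{CLZ,Zus} for recent bounds.

\begin{proposition}
Let $\ell\ge3$ be odd. Suppose that every graph with chromatic number at least $4$ and odd girth $\ell$ has at least $\binom\ell2+1$ vertices. Then the discrete filling area conjecture holds for all connected orientable surfaces with bipartite $1$-skeleton and boundary length $2\ell$.
\end{proposition}

\begin{proof}
Suppose the surface has $q$ squares and genus $g$. Let $G$ be obtained from its $1$-skeleton by identifying antipodal boundary vertices. By Euler's formula, $G$ has $q+1-2g$ vertices. A walk between two boundary vertices can be replaced by a boundary path of the same parity that is no longer. Hence $G$ has odd girth $\ell$.

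Suppose $G$ has a proper coloring with colors in $\mathbb Z_3$. Give each oriented edge the weight $\pm1$ congruent to the difference of the colors of its ends. The total weight around a square is an even multiple of $3$ in $[-4,4]$, so it is zero. Summing over coherently oriented squares shows that the boundary has weight zero. But the boundary runs twice around an odd cycle of $G$, so its weight is twice an odd number, a contradiction. Therefore $\chi(G)\ge4$, and $q+1-2g\ge\binom\ell2+1$.
\end{proof}

Finally, the choice of scale in Lemma~\ref{lem:cuts} makes the error term in Theorem~\ref{thm:main} tend to zero very slowly. It would be interesting to know whether the odd girth is at most $\sqrt{8n/3}+O(1)$.

\end{document}
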